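\documentclass{amsproc}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}

\begin{document}

\title[The holonomy theorem for K-contact manifolds]{A short proof of the holonomy theorem\\ for K-contact sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Galaev's theorem that the horizontal holonomy group of a K-contact sub-Riemannian manifold is either the whole adapted holonomy group or a normal subgroup of codimension one in it. One evaluation of the structure equation shows that the second group is the product of the first and a central one-parameter group. The Reeb field need not be complete. In addition, the full adapted holonomy group is realized by a Riemannian metric on a hypersurface, and an assertion about connected components in the original statement is corrected.
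\end{abstract}

\maketitle

\section{Introduction}

A K-contact sub-Riemannian manifold $(M,\theta,g)$ has two natural holonomy groups. The horizontal group $\Hol(\nabla)$, studied in \cite{FGR,CGJK}, is defined by the loops tangent to the contact distribution. The adapted group $\Hol(\nabla^0)$ is defined by all loops. Galaev \cite[Theorem 5]{Gal} proved that, if the Reeb field is complete, then the first group is equal to the second one or is normal of codimension one in it. His proof moves an arbitrary curve along the Reeb flow until it becomes horizontal, and compares the two parallel transports. Galaev, Leistner and Leitner \cite{GLL} removed the completeness assumption, and Kokin \cite{Kok} allowed indefinite metrics. These later proofs keep the deformation of curves, and they add the Wagner connection together with the theorem that its holonomy group is $\Hol(\nabla)$.

The proof given here uses neither the deformation of curves, nor the Wagner connection, nor any Ambrose--Singer theorem. We restrict the connection form of $\nabla^0$ to the holonomy bundle of $\nabla$. Its component orthogonal to the horizontal holonomy algebra equals $\theta$ times a function, and the structure equation says that this function is a constant $A$. It follows at once that
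$$\Hol(\nabla^0)=\Hol(\nabla)\cdot\exp(\Real A).$$
The model for this argument is Kostant's observation \cite{Kos} that, for a Killing field on a Riemannian manifold, the component of its covariant derivative orthogonal to the holonomy algebra is parallel. The orthogonal complement of the horizontal holonomy algebra is already used in \cite{GLL}. A version of our formula \eqref{transport}, with the Wagner endomorphism in place of $-A$, is the last step of the proof in \cite[Section 3]{Kok}, which follows \cite{GLL} at this point. Our contribution is the direct derivation.

In Sections \ref{secCon} and \ref{secBundle}, we fix the notation and recall the holonomy bundle of a horizontal connection. Besides the elements of the theory of connections \cite{KN}, we need only the Chow--Rashevskii theorem and the orbit theorem. In Section \ref{secMain}, we prove the main theorem.

The remaining two sections are not needed for that proof. In Section \ref{secRiem}, we show that $\Hol(\nabla^0)$ is the holonomy group of a Riemannian manifold. In Section \ref{secEx}, we show that one clause of \cite[Theorem 5]{Gal}, the equality of the groups of components of $\Hol(\nabla)$ and $\Hol(\nabla^0)$, fails for $\Real P^5$; Theorem \ref{thMain} contains its corrected form. There we also recover the generalizations from \cite{GLL,Kok}.

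\section{The Schouten connection and the adapted connection}\label{secCon}

Throughout, $M$ is a connected manifold of dimension $2m+1\geq 3$ with a contact form $\theta$, and $g$ is a positive definite metric on $D=\ker\theta$. The Reeb field $\xi$ satisfies $\theta(\xi)=1$ and $d\theta(\xi,\cdot)=0$. We write $\pi:TM\to D$ for the projection along $\xi$. The structure is assumed to be {\it K-contact}, that is, $\mathcal{L}_\xi g=0$. Curves are piecewise smooth, and those tangent to $D$ are called {\it horizontal}.

{\it The Schouten connection} $\nabla:\Gamma(D)\times\Gamma(D)\to\Gamma(D)$ is determined uniquely by
$$\nabla g=0,\qquad \nabla_XY-\nabla_YX=\pi[X,Y].$$
{\it The adapted connection} $\nabla^0$ is the connection on the vector bundle $D$ with
$$\nabla^0_XY=\nabla_XY,\qquad \nabla^0_\xi Y=[\xi,Y],\qquad X,Y\in\Gamma(D).$$
It preserves $g$, since $\mathcal{L}_\xi g=0$. The local flow of $\xi$ preserves $\theta$ and $g$, and therefore $\nabla$. Thus the curvature of $\nabla^0$ satisfies
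\begin{equation}\label{Rxi}
R^0(\xi,X)Y=[\xi,\nabla_XY]-\nabla_X[\xi,Y]-\nabla_{[\xi,X]}Y=(\mathcal{L}_\xi\nabla)_XY=0.
\end{equation}

\section{The horizontal holonomy bundle}\label{secBundle}

Fix $x\in M$, and let $\tau_\mu$ be the $\nabla^0$-parallel transport along a curve $\mu$. Along a horizontal curve it depends only on $\nabla$. Put
$$G=\Hol_x(\nabla^0)=\{\tau_\mu\mid \mu\text{ is a loop at }x\},$$
$$H=\Hol_x(\nabla)=\{\tau_\mu\mid \mu\text{ is a horizontal loop at }x\}\subset G.$$

The linear isometries $p:D_x\to D_y$, $y\in M$, form a principal $\Or(D_x)$-bundle $P$ over $M$. We keep the symbol $\theta$ for the pull-back of $\theta$ to $P$. Let $\omega$ be the $\so(D_x)$-valued connection form of $\nabla^0$. If $\tilde U,\tilde V\in T_pP$ project to $U,V\in TM$, then the structure equation reads
\begin{equation}\label{structure}
d\omega(\tilde U,\tilde V)+[\omega(\tilde U),\omega(\tilde V)]=p^{-1}R^0(U,V)\,p.
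\end{equation}
Consider the distribution $E=\ker\omega\cap\ker\theta$ on $P$, which is the lift of $D$. The points that can be joined to $\id\in P_x$ by curves tangent to $E$ form the set
$$Q=\{\tau_\gamma\mid\gamma\text{ is a horizontal curve starting at }x\}.$$

An injectively immersed submanifold is called {\it initial} if each smooth map into the ambient manifold with values in the submanifold is smooth as a map into the submanifold. We use the orbit theorem of Sussmann and Stefan \cite{Sus,Ste} in the following form, see also \cite[Sections 2 and 3]{KMS}.

\begin{theorem*} Let $E$ be a smooth distribution on a manifold. The points that can be joined to a given point by curves tangent to $E$ form a connected, second countable, initial submanifold, and its tangent spaces contain $E$.
\end{theorem*}

The next lemma is the usual reduction theorem, stated for horizontal curves (cf.\ \cite{FGR,CGJK}). It does not depend on \eqref{Rxi}.

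\begin{lem}\label{lemQ} The group $H$ is a second countable Lie subgroup of $\Or(D_x)$, the set $Q$ is a connected principal $H$-subbundle of $P$, and $E|_Q\subset TQ$.
\end{lem}

{\bf Proof.} By the orbit theorem, $Q$ is a connected initial submanifold, and the sections of $E$ are tangent to it. So are their brackets. Since $D+[D,D]=TM$, the projection $Q\to M$ is a submersion, and it is onto by the Chow--Rashevskii theorem. Its fibre $H$ over $x$ is therefore a second countable initial submanifold of $P_x=\Or(D_x)$. Since $H$ and $Q$ are initial, the group operations of $H$ and its right action on $Q$ are smooth. This action is simply transitive on the fibres, so local sections of $Q\to M$ give local trivializations. \qed

\medskip

We denote by $\h$, $\g$ the Lie algebras of $H$, $G$, and by $H^0$, $G^0$ their identity components. The scalar product $-\operatorname{tr}(BC)$ gives the $H$-invariant decomposition
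\begin{equation}\label{split}\so(D_x)=\h\oplus\h^\bot.\end{equation}

\section{Comparison of $\Hol(\nabla)$ and $\Hol(\nabla^0)$}\label{secMain}

\begin{prop}\label{propA} There is an element $A\in\h^\bot$ commuting with $H$ such that, for each loop $\mu$ at~$x$,
\begin{equation}\label{transport}
\tau_\mu\in H\cdot\exp\left(-A\int_\mu\theta\right).
\end{equation}
\end{prop}

{\bf Proof.} Restrict $\omega$ to $Q$ and decompose it according to \eqref{split}. The $\h$-component $\omega'$ is $H$-equivariant and agrees with $\omega$ on the fibres of $Q$, so it is a connection form on $Q$. The $\h^\bot$-component vanishes on $E$ and on the tangent spaces to the fibres, which together span the kernel of $\theta$ in $TQ$. Hence
\begin{equation}\label{omega}
\omega|_Q=\omega'+a\,\theta,\qquad a:Q\to\h^\bot,\qquad a(qh)=h^{-1}a(q)h\quad (h\in H).
\end{equation}
Let $q\in Q$, $\tilde X\in E_q$, and let $\tilde\xi\in T_qQ$ project to $\xi$. Since $\omega(\tilde X)=0$, equations \eqref{Rxi} and \eqref{structure} give $d\omega(\tilde X,\tilde\xi)=0$. The $\h^\bot$-component of this equality is
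$$0=(da\wedge\theta+a\,d\theta)(\tilde X,\tilde\xi)=da(\tilde X).$$
Each point of $Q$ is joined to $\id$ by a curve tangent to $E$, so $a$ is a constant $A$. By \eqref{omega}, $A$ commutes with $H$.

Now let $\mu:[0,1]\to M$ be a loop at $x$, and put $s(t)=\int_0^t\theta(\dot\mu)$. Let $q(t)$ be the lift of $\mu$ to $Q$ with $q(0)=\id$ and $\omega'(\dot q)=0$. Then $q(1)\in H$ and $\omega(\dot q)=\dot sA$. The curve $p(t)=q(t)e^{-s(t)A}$ satisfies
$$\omega(\dot p)=e^{sA}\,\omega(\dot q)\,e^{-sA}-\dot sA=0.$$
Therefore $\tau_\mu=p(1)=q(1)e^{-s(1)A}$. \qed

\begin{theorem}\label{thMain} Let $(M,\theta,g)$ be a connected K-contact sub-Riemannian manifold, let $A$ be as in Proposition \ref{propA}, and put $T=\exp(\Real A)$. Then $T$ is central in $G=\Hol_x(\nabla^0)$, and
$$\Hol_x(\nabla^0)=\Hol_x(\nabla)\cdot T.$$
There are two possibilities:
\begin{itemize}
\item[1.] $A=0$, and $\Hol_x(\nabla)=\Hol_x(\nabla^0)$;
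\item[2.] $A\neq0$, and $\Hol_x(\nabla)$ is a normal subgroup of codimension one in $\Hol_x(\nabla^0)$.
\end{itemize}
In both cases the factor group $G/H$ is connected, and the natural homomorphism
\begin{equation}\label{components} H/H^0\to G/G^0\end{equation}
is surjective, with kernel isomorphic to $(H\cap T)/(H^0\cap T)$.
\end{theorem}

{\bf Proof.} The integrals of $\theta$ over the loops at $x$ form a subgroup of $\Real$. Since $d\theta\neq0$, some small loop has a non-zero integral. Shrinking this loop, we see that the subgroup contains an interval, so it is $\Real$. Now \eqref{transport} and the inclusion $H\subset G$ give $G=HT$.

As $A$ commutes with $H$, the group $T$ is central and $H$ is normal. The map $(h,t)\mapsto he^{tA}$ is a surjective homomorphism $H\times\Real\to G$ of second countable Lie groups. Hence $\g=\h+\Real A$ and $G^0=H^0T$. Since $A\in\h^\bot$, we obtain the two possibilities. The group $G/H$ is a continuous image of $\Real$, so it is connected. Finally, \eqref{components} is onto because $T\subset G^0$, and its kernel is
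$$(H\cap G^0)/H^0=H^0(H\cap T)/H^0\cong (H\cap T)/(H^0\cap T).$$ \qed

\begin{rem}\label{remComp} If $M$ is simply connected, then the connected covering $Q/H^0\to M$ has one sheet. Thus $H$ and $G=HT$ are connected, and \eqref{components} is an isomorphism. In \cite[Theorem 5]{Gal}, the two sides of \eqref{components} are asserted to be equal with no assumption on $\pi_1(M)$. This is false in general, see Section \ref{subsecRP}. In \cite{Gal} that assertion serves to deduce the decomposition $G=HT$, which remains true by Theorem \ref{thMain}.
\end{rem}

\section{Riemannian realization}\label{secRiem}

In \cite[Proposition 3]{Gal}, the group $G^0$ is recognized as a Riemannian holonomy group by means of the classification of Berger algebras. The following construction avoids the classification and applies to the whole group $G$.

\begin{prop}\label{propRiem} There is a connected hypersurface $N\subset M$ through $x$, transverse to $\xi$, such that $\pi:T_xN\to D_x$ identifies the holonomy group of the Riemannian metric $g(\pi\,\cdot,\pi\,\cdot)$ on $N$ with $\Hol_x(\nabla^0)$.
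\end{prop}

{\bf Proof.} The expression $\nabla^0_U\pi V-\nabla^0_V\pi U-\pi[U,V]$ is tensorial in $U,V\in\Gamma(TM)$, and it vanishes by the definitions of Section \ref{secCon}. Hence, for any hypersurface $N$ through $x$ transverse to $\xi$, the isometry $\pi:TN\to D|_N$ takes the Levi-Civita connection to $\nabla^0|_N$. In particular, $\Hol_x(N)\subset G$.

By the classical Ambrose--Singer theorem \cite[Chapter II]{KN}, $\g$ is spanned by the operators $\tau_\gamma^{-1}R^0(U,V)\tau_\gamma$, where $\gamma$ starts at $x$. Finitely many curves $\gamma_1,\dots,\gamma_k$ suffice, and they still suffice after a $C^1$-small perturbation. Add them as edges to the 1-skeleton of a smooth triangulation of $M$ with a vertex at $x$. We obtain a connected locally finite graph $\Sigma$ in $M$ such that $\pi_1(\Sigma,x)\to\pi_1(M,x)$ is onto.

Parametrize the edges so that they are smooth and constant near their ends. After a $C^1$-small perturbation, they leave each vertex along distinct rays of a small disc transverse to $\xi$. Since $\dim M\geq3$ and the line bundle $\left<\xi\right>$ has codimension at least two in $TM$, a further small perturbation into general position makes $\Sigma$ embedded, with edges nowhere tangent to $\xi$. Then, near each point of $\Sigma$, there is a function that vanishes on $\Sigma$ and has positive derivative along $\xi$. A partition of unity yields a function $F$ on a neighbourhood of $\Sigma$ such that $F=0$ and $\xi F>0$ on $\Sigma$. Let $N$ be the component of the hypersurface $\{F=0,\ \xi F>0\}$ containing $\Sigma$.

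By \eqref{Rxi}, at each point of $N$ the tensor $R^0$ takes the same values on $TN$ as on $TM$. Since $N$ contains the curves $\gamma_i$, its holonomy algebra is $\g$, so $G^0\subset\Hol_x(N)$. Each loop at $x$ is homotopic to a loop in $N$, so $\Hol_x(N)$ meets each component of $G$. Thus $\Hol_x(N)=G$. \qed

\begin{cor} For each connected K-contact sub-Riemannian manifold there is a Riemannian manifold $N$, not necessarily complete, such that $\Hol_x(\nabla)$ is either $\Hol(N)$ or a normal subgroup of codimension one in $\Hol(N)$.
\end{cor}

\section{An example and generalizations}\label{secEx}

\subsection{The groups of components}\label{subsecRP}

Consider the unit sphere $S^5\subset\Co^3$ with its standard contact form and metric. Here $\xi_z=iz$, the space $D_z$ is the Hermitian orthogonal complement of $z$, and $\nabla$ is the flat derivative followed by the orthogonal projection to $D$. The structure descends to the compact manifold $M=S^5/\{\pm1\}$. Let $x$ be the image of $z_0\in S^5$.

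The group $\pi_1(M,x)$ is generated by the Reeb orbit $e^{it}z_0$ from $z_0$ to $-z_0$. Since $\nabla^0_\xi=\mathcal{L}_\xi$, the parallel transport along this orbit is the differential of the corresponding map of the Reeb flow, and this map is the identity of $M$. Hence $G$ is connected.

The parallel transport along a horizontal curve $z(t)$ in $S^5$ is complex linear. If $Y$, $Z$ are parallel along $z$, then $\dot Y,\dot Z\in\Co z$, while $\dot z,Y,Z$ lie in the complex plane $D_z$. Therefore $\det(z,Y,Z)$ is constant. A horizontal loop at $x$ lifts to a horizontal curve from $z_0$ to $\varepsilon z_0$, where $\varepsilon=\pm1$, and both signs occur. The transport $\tau$ along the lift is an endomorphism of $D_{z_0}=D_{-z_0}\cong\Co^2$, and we have just shown that $\det_\Co\tau=\varepsilon$. The holonomy of the loop is $\varepsilon\tau$, which has the same determinant.

Thus $\det_\Co H=\{\pm1\}$, and $H$ is disconnected. We are in the second case of Theorem \ref{thMain}, the Reeb field is complete, and the two sides of \eqref{components} are not isomorphic.

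\subsection{Codazzi torsion}

The proof of Theorem \ref{thMain} uses only that $\nabla^0$ is a metric connection extending $\nabla$ with $R^0(\xi,\cdot)=0$. By \cite[Lemma 2.1]{GLL}, the adapted connection of a contact sub-Riemannian manifold has these properties whenever $\mathcal{L}_\xi g$ is a Codazzi tensor. So the same proof gives the dichotomy established for such manifolds in \cite{GLL}.

\subsection{Indefinite metrics}

If $g$ is indefinite, as in \cite{Kok}, then $\h$ may have no invariant complement. In this case we read $\omega|_Q$ modulo $\h$. The first part of the proof of Proposition \ref{propA} then gives a constant in $\so(D_x)/\h$. Let $A$ be a representative of it, with $A=0$ if the constant is zero. The form $\omega|_Q-A\theta$ takes values in $\h$, and $h^{-1}Ah-A\in\h$ for all $h\in H$. In particular, $[A,\h]\subset\h$.

Recall that a curve $c(t)$ with $c(0)=\id$ and $\dot cc^{-1}\in\h$ lies in $H$. We apply this twice. First, for $h\in H$, the curve $c(t)=e^{-tA}h^{-1}e^{tA}h$ satisfies
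$$\dot cc^{-1}=e^{-tA}(h^{-1}Ah-A)e^{tA}\in\h,$$
so $T=\exp(\Real A)$ normalizes $H$. Second, let $q(t)$ be any lift of a loop $\mu$ to $Q$ with $q(0)=\id$, and write the parallel transport along $\mu|_{[0,t]}$ as $q(t)e^{-s(t)A}c(t)$, with $s$ as before. Then
$$\dot cc^{-1}=-e^{sA}\big(\omega(\dot q)-\dot sA\big)e^{-sA}\in\h,$$
which gives \eqref{transport}. Consequently $G=HT$ is a homomorphic image of $H\rtimes\Real$, and all statements of Theorem \ref{thMain} hold, except possibly the centrality of $T$. This recovers \cite[Theorem 1.1]{Kok}.

\begin{thebibliography}{99}

\bibitem{CGJK} Y. Chitour, E. Grong, F. Jean, P. Kokkonen, {\it Horizontal holonomy and foliated manifolds}, Ann. Inst. Fourier 69 (2019), 1047--1086; arXiv:1511.05830.

\bibitem{FGR} E. Falbel, C. Gorodski, M. Rumin, {\it Holonomy of sub-Riemannian manifolds}, Internat. J. Math. 8 (1997), 317--344.

\bibitem{Gal} A.\,S. Galaev, {\it Holonomy of K-contact sub-Riemannian manifolds}, arXiv:2502.07543.

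\bibitem{GLL} A.\,S. Galaev, T. Leistner, F. Leitner, {\it Holonomy in pseudo-Hermitian geometry}, arXiv:2510.25598.

\bibitem{KN} S. Kobayashi, K. Nomizu, {\it Foundations of Differential Geometry}, Vol. I, Interscience, 1963.

\bibitem{Kok} E.\,A. Kokin, {\it On holonomy groups of K-contact sub-pseudo-Riemannian manifolds}, arXiv:2601.10286.

\bibitem{KMS} I. Kol\'a\v{r}, P.\,W. Michor, J. Slov\'ak, {\it Natural Operations in Differential Geometry}, Springer, 1993.

\bibitem{Kos} B. Kostant, {\it Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold}, Trans. Amer. Math. Soc. 80 (1955), 528--542.

\bibitem{Ste} P. Stefan, {\it Accessible sets, orbits, and foliations with singularities}, Proc. London Math. Soc. (3) 29 (1974), 699--713.

\bibitem{Sus} H.\,J. Sussmann, {\it Orbits of families of vector fields and integrability of distributions}, Trans. Amer. Math. Soc. 180 (1973), 171--188.

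\end{thebibliography}

\end{document}
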